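\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def \d {\delta}
\def \D {\Delta}
\def \t {\theta}
\def \T {\Theta}
\def \s {\sigma}
\def \l {\langle}
\def \r {\rangle}
\def \I {\mathcal I}
\def \P {\mathcal P}
\def \U {\mathbb U}
\def \UU {\mathcal U}
\def \ZZ {\mathbb Z}
\def \FF {\mathbb F}
\def \fa {\mathfrak a}
\def \fg {\mathfrak g}

\title[Partial differential fields with automorphisms]{On model companions of partial differential fields with automorphisms in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

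\begin{document}

\begin{abstract}
We prove that fields with finitely many commuting derivations and a differential automorphism have a model companion in every characteristic. The same holds, with respect to separable extensions, for each differential degree of imperfection. This answers two questions of Ino and Le\'on S\'anchez. The result is sharp: in positive characteristic, one derivation and two automorphisms already rule out a model companion.
\end{abstract}

\maketitle

\section*{Introduction}

Derivations and automorphisms frequently act on the same field. A field of rational functions, for example, carries its partial derivatives together with the translations of the variables, and these operators commute whatever the characteristic. To study equations involving both kinds of operator, one would like a universal domain in which every consistent system has a solution and whose first order theory is under control. In model theoretic terms, one asks for a model companion.

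For one kind of operator at a time the characteristic makes no difference. Fields with an automorphism have the model companion $ACFA$ \cite{CH}, and finitely many automorphisms may be allowed if no relations are imposed among them (see \cite{KP}). Relations can destroy the companion: see \cite{BK} for Hrushovski's example of two commuting automorphisms, and \cite{Ya} for further examples. Fields of characteristic $p$ with $m$ commuting derivations have a model companion $DCF_{p,m}$, by McGrail \cite{Mc} for $p=0$ and by Pierce \cite{Pi} in general.

In characteristic zero the two kinds of operator can be combined. The case of one derivation is treated in \cite{Bu}. Le\'on S\'anchez \cite{LS} proved that fields of characteristic zero with $m$ commuting derivations and a differential automorphism have a model companion $DCF_{0,m}A$. He and Moosa \cite{LM} extended this to free operators, and in particular to finitely many automorphisms.

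Positive characteristic brings a new difficulty. An isomorphism between two differential subfields need not extend to an automorphism of any larger differential field, because its unique extension to $p$-th roots may fail to respect the derivations. Building on work of Chatzidakis on separably closed fields \cite{Ch}, Ino and Le\'on S\'anchez \cite{IL} overcame this for a single derivation. They ask whether $DCF_{p,m}A$ exists for several derivations, and whether the separably differentially closed fields of \cite{IL2} admit a generic automorphism. Dobrowolski and Le\'on S\'anchez \cite{DL} likewise leave open the addition of an automorphism to their Lie-commuting operators.

In this paper we remove the hypothesis on the characteristic from the main theorem of \cite{LS}: \emph{the theory $DCF_{p,m}A$ exists for all $p$ and $m$} (Corollary~\ref{mc}). We also show that, in contrast with characteristic zero, a second automorphism cannot be added. Together with the results above this gives a complete answer (Corollary~\ref{class}): \emph{fields of characteristic $p$ with $m$ commuting derivations and $n$ differential automorphisms have a model companion if and only if $p=0$, $m=0$, or $n\leq 1$.} The new cases are existence for $p>0$, $m\geq 2$, $n=1$, and all the cases of nonexistence.

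Like \cite{Pi} and \cite{IL}, we work with kernels, that is, with initial pieces of a prospective solution. The main new idea is a condition on the linearized relations of a kernel, which we call tightness. A tight kernel is transversal to its own shift, so the two can be amalgamated as differential fields, and the result is again tight. A Noetherian argument shows that in a separable extension every sufficiently long piece of an orbit is tight. To see that this condition is first order we need a substitute for Tressl's definability of characteristic sets \cite{Tr}, on which \cite{LS} relies. We obtain one from the argument behind Rosenfeld's lemma \cite{Ro}, and phrase it with ultraproducts in the manner of \cite{VS} and \cite{HKM}. Thus we prove that the existentially closed models form an elementary class without writing out first order axioms.

Section 1 contains the differential algebra. The model companion is obtained in Section 2, where we also treat Lie algebras of derivations normalized by the automorphism. In Section 3 we describe the completions of $DCF_{p,m}A$ and show that they are simple. Section 4 deals with several automorphisms. The Appendix answers the second question of \cite{IL}, for any number of derivations.

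\section{Differential algebraic preliminaries}

\subsection{Differential algebra and separability}

Fields have arbitrary characteristic $p\geq 0$ unless we say otherwise. A differential field carries commuting derivations $\D=\{\d_1,\dots,\d_m\}$, and a \emph{differential-difference field} carries in addition an automorphism $\s$ commuting with $\D$.

Let $\T$ be the free commutative monoid on $\D$. For a finite tuple $x$ of differential indeterminates, $\T x$ is the set of derivatives of its entries and $K\{x\}=K[\T x]$. The differential ideal generated by $\Sigma$ is $[\Sigma]$, and $[\Sigma]:h^\infty$ is its saturation by $h$. For a tuple $b$ in a differential extension of $K$, we write $K\l b\r$ for the \emph{differential} field it generates and $\I(b/K)_\D$ for its differential ideal; $b$ is called a generic zero of this ideal. The ideal of algebraic relations is $\I(b/K)$. A prime ideal is \emph{separable} if the fraction field of the quotient is separable over $K$.

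\begin{fact}[\cite{Ma}, \S\S25--26]\label{sep}
Let $K\subseteq L\subseteq F$ be fields.
\begin{enumerate}
\item[(i)] $L/K$ is separable if and only if every derivation $K\to F$ extends to $L$.
\item[(ii)] If $L/K$ is separable, then elements of $L$ with linearly independent differentials in $\Omega_{L/K}$ are algebraically independent over $K$.
\item[(iii)] If $L/K$ is separable and $L$ is the residue field of a local $K$-algebra $(A,\mathfrak m)$, then $0\to\mathfrak m/\mathfrak m^2\to L\otimes_A\Omega_{A/K}\to\Omega_{L/K}\to 0$ is exact.
\end{enumerate}
\end{fact}

We denote the field of constants of $K$ by $K^\D$.

\begin{fact}[\cite{Ko}, Chap. II, \S1]\label{wr}
Elements $y_1,\dots,y_s$ of a differential field $L$ are linearly independent over $L^\D$ if and only if $\det(\t_jy_k)\neq0$ for some $\t_1,\dots,\t_s\in\T$. Hence any differential subfield $K$ is linearly disjoint from $L^\D$ over $K^\D$.
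\end{fact}

Suppose $p>0$. Since $K^\D L^p\subseteq L^\D$, it follows that a differential extension $L/K$ is separable exactly when $K^\D$ and $L^p$ are linearly disjoint over $K^p$. The \emph{differential degree of imperfection} $\epsilon(K)\in\{0,1,\dots,\infty\}$ is given by $[K^\D:K^p]=p^{\epsilon(K)}$, as in \cite{IL2}. We call $K$ \emph{differentially perfect} if $p=0$ or $\epsilon(K)=0$. All differential field extensions of such a field are separable.

The next lemma is proved in \cite[\S2]{IL} for $m=1$ and $K=\FF_p$. Outside the Appendix we only need $K=\FF_p$.

\begin{lemma}\label{hull}
Let $p>0$, and let $M/K$ be a separable extension of differential-difference fields with $\epsilon(K)$ finite. Then $M$ has a differential-difference extension $M'$, separable over $K$, with $\epsilon(M')=\epsilon(K)$. In particular, every differential-difference field extends to a differentially perfect one.
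\end{lemma}

\begin{proof}
Put $K_1=(K^\D)^{1/p}$ and $E=(M^\D)^{1/p}$. By separability, $M_1=M\otimes_KK_1$ is a subfield of $E$. Consider the functor sending a differential $M$-algebra $B$ to the set of $M_1$-algebra homomorphisms $E\to B\otimes_KK_1$.

Let $e$ be a $p$-basis of $K^\D$ over $K^p$, with $p$-monomials $e^I$, and let $c=(c_j)$ be a $p$-basis of $M^\D$ over $M^p(e)$. Then $E=M_1[(y_j)]/(y_j^p-c_j)$, and the $(e^I)^{1/p}$ form a $K$-basis of $K_1$. So the functor is represented by
$$A=M\{(y_{j,I})\}\Big/\Big(\sum\nolimits_I y_{j,I}^p\,e^I-c_j\Big)_j;$$
the ideal is differential because its generators are constants. The automorphism $\s$ extends uniquely to $K_1$ and $E$. Hence, by the universal property, it extends to a differential automorphism of $A$.

Let $R$ be the polynomial ring over $M$ in all the $\t y_{j,I}$ other than the $y_{j,0}$ themselves, and let $N$ be its fraction field. Put $c_j'=c_j-\sum_{I\neq0}y_{j,I}^pe^I$. The family $(e,c)$ is $p$-independent in $N$, and therefore so is $(e,c')$. Thus $\widetilde M=N[(y_{j,0})]/(y_{j,0}^p-c_j')$ is a field in which $e$ is $p$-independent. As $A$ is free over $R$, it is a domain with fraction field $\widetilde M$. So $\widetilde M$ is a differential-difference extension of $M$, separable over $K$, and $M^\D\subseteq\widetilde M^p(e)$. Iterate this construction and take the union.
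\end{proof}

\subsection{Linearized relations}

Let $K\subseteq F$ be fields, let $X$ be a set of indeterminates, and let $c=(c_u)_{u\in X}$ be a family in $F$. For $Y\subseteq X$, let $FY$ be the space of linear forms in $Y$ over $F$. For $f\in K[X]$ put
$$df=\sum_{u\in X}\frac{\partial f}{\partial u}(c)\,u\in FX,$$
and let $J_Y\subseteq FY$ be the $F$-span of $\{df: f\in K[Y],\ f(c)=0\}$. Then
$$FY/J_Y\cong F\otimes_{K(c_Y)}\Omega_{K(c_Y)/K}.$$
If $X$ is totally ordered, the \emph{leader} of a nonzero form is its highest indeterminate.

\begin{remark}\label{scalars}
Enlarging $F$ merely extends scalars. It does not affect inclusions between sums and intersections of the spaces $J_Y$ and $FY$, nor the set of leaders of elements of $J_Y$. When $F=K(c_Y)$, each element of $J_Y$ is a scalar multiple of a single $df$, since $d(gf)=g(c)\,df$ if $f(c)=0$. Hence, for any $F$, each leader of an element of $J_Y$ is the leader of $df$ for some $f\in K[Y]$ vanishing at $c$.
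\end{remark}

The following form of the Jacobian criterion lets us amalgamate derivations over a subfield $L_0$ even when neither extension of $L_0$ is separable.

\begin{lemma}\label{amal}
Suppose $X=X_1\cup X_2$, $X_0=X_1\cap X_2$ and $F=K(c)$. Put $L_j=K(c_{X_j})$. Assume that $L_1$ and $L_2$ are separable over $K$ and algebraically disjoint over $L_0$, and that
$$J_{X_1}\cap J_{X_2}=J_{X_0}.$$
Then any derivations $L_1\to F$ and $L_2\to F$ that agree on $L_0$ have a common extension to $F$. Moreover, $J_X=J_{X_1}+J_{X_2}$ and $F/K$ is separable.
\end{lemma}

\begin{proof}
Put $W_0=F\otimes_{L_0}\Omega_{L_0/K}$. By hypothesis, no nonzero element of $W_0$ maps to zero in both $F\otimes\Omega_{L_1/K}$ and $F\otimes\Omega_{L_2/K}$.

For $j=1,2$, take a finite tuple $e_j$ from $L_j$ and let $\mathfrak p_j=\I(e_j/L_0)\subseteq L_0[y_j]$. Choose a regular system of parameters $\Phi_j\subseteq\mathfrak p_j$ of $L_0[y_j]_{\mathfrak p_j}$. Let $(A,\mathfrak m)$ be the localization of $L_0[y_1,y_2]$ at $\I(e_1,e_2/L_0)$. This ring is regular, and by algebraic disjointness its dimension is $|\Phi_1|+|\Phi_2|$. We have
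$$F\otimes_A\Omega_{A/K}=W_0\oplus Fy_1\oplus Fy_2.$$
By Fact~\ref{sep}(iii), the differentials of $\Phi_j$ in this space form a basis of the kernel $N_j$ of $W_0\oplus Fy_j\to F\otimes\Omega_{L_0(e_j)/K}$. An element of $N_1\cap N_2$ lies in $W_0$, and so is zero by the first paragraph. Thus $\Phi=\Phi_1\cup\Phi_2$ has independent differentials. It is therefore independent in $\mathfrak m/\mathfrak m^2$, and by counting it generates $\mathfrak m$.

As $e_1,e_2$ were arbitrary, every element of the kernel of $L_1\otimes_{L_0}L_2\to F$ is annihilated by an element outside that kernel. So $F$ is a localization of $L_1\otimes_{L_0}L_2$. Derivations $D_1,D_2$ agreeing on $L_0$ give the derivation $a\otimes b\mapsto D_1(a)b+aD_2(b)$ from the tensor product to $F$, and it extends to the localization.

A linear functional on $FX$ that kills $J_{X_1}+J_{X_2}$ defines such a pair of $K$-derivations. Their common extension shows that it kills $J_X$. Hence $J_X=J_{X_1}+J_{X_2}$.

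Finally, a derivation $K\to F$ extends to $L_0$, which is separable over $K$, and then to $A$. As $\Phi$ has independent differentials, we can subtract a $K$-derivation $A\to F$ with the same values on $\Phi$. The result kills $\mathfrak m$, so it factors through $L_0(e_1,e_2)$. By Fact~\ref{sep}(i) these fields are separable over $K$, and so is their union $F$.
\end{proof}

Now suppose that $K\subseteq F$ are differential fields, $X=\T x$, and $c_u=u(b)$ for a tuple $b$ from $F$. Then $F\T x$ is a free left module of finite rank over the ring $F[\D]$ of linear differential operators. This ring is left Noetherian, by the Hilbert basis theorem for Ore extensions \cite[1.2.9]{MR}. We have $\d f=f^\d+\sum_u(\partial f/\partial u)\,\d u$, where $f^\d$ is obtained by applying $\d$ to the coefficients. This gives $d(\d f)=\d(df)$, so $J_{\T x}$ is a submodule.

A \emph{ranking} is a total order on $\T x$ such that $u<\d u$, and $u<v$ implies $\d u<\d v$. By Dickson's lemma, rankings are well-orders, and every subset of $\T x$ closed under $\T$ consists of the derivatives of finitely many of its elements. The next lemma is a variant of \cite[Chap. III, \S2, Lemma 1]{Ko}; compare also \cite[\S3]{IL}.

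\begin{lemma}\label{structure}
Let $L=K\l b\r$ be separable over $K$, and fix a ranking. Put $L_{<u}=K(v(b):v<u)$ and
$$\Pi=\{u\in\T x: u(b)\in L_{<u}\},\qquad Y=\T x\setminus\Pi.$$
Then $\Pi$ is closed under $\T$, and $L_{<u}=K(v(b):v\in Y,\ v<u)$. Moreover, for every sufficiently large finite $Z\subseteq Y$, the family $(v(b))_{v\in Y\setminus Z}$ is algebraically independent over $K(Z(b))$.
\end{lemma}

\begin{proof}
The first assertion holds because $\d L_{<u}\subseteq L_{<\d u}$, and the second follows by induction on $u$. Let $\P=\I(b/K)_\D$, take $F=L$, and let $Q$ be the set of leaders of elements of $J_{\T x}$. We claim that $Q\setminus\Pi$ is finite. As $Q$ is closed under $\T$, it is enough to fix $u\in Q$ and show that all but finitely many derivatives of $u$ lie in $\Pi$.

Choose a finite $S\subseteq\T x$ such that $u$ is the leader of an element of $J_S$, and put $X(w)=S\cup\{v:v\leq w\}$. Suppose $w$ is the leader of an element of $J_{X(w)}$, as is the case for $w=u$. By Remark~\ref{scalars} it is the leader of $dg$ for some $g\in\P\cap K[X(w)]$. Then $\partial g/\partial v\in\P$ for $v>w$. So, for $\d\in\D$,
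$$g_1:=g^\d+\sum_{v\leq w}\frac{\partial g}{\partial v}\,\d v=\d g-\sum_{v>w}\frac{\partial g}{\partial v}\,\d v$$
belongs to $\P\cap K[X(\d w)]$. Consequently
$$\d(dg)=dg_1+\sum_{v>w}(\d v)(b)\;d\Big(\frac{\partial g}{\partial v}\Big)$$
lies in $J_{X(\d w)}$, and its leader is $\d w$. Also, $g_1(b)=0$ gives $(\d w)(b)\in L_{<\d w}(S(b))$. By induction, $w(b)\in L_{<w}(S(b))$ for every proper derivative $w$ of $u$.

If such a $w$ is not in $\Pi$, then $L_{\leq w}:=L_{<w}(w(b))$ and $L_{<w}(S(b))$ are not linearly disjoint over $L_{<w}$. Hence $\I(S(b)/L_{\leq w})$ generates a strictly larger ideal of $L[S]$ than $\I(S(b)/L_{<w})$ does. Since $L[S]$ is Noetherian and the ranking is a well-order, this happens for only finitely many $w$. The claim follows.

The $v(b)$ with $v\notin Q$ have independent differentials in $\Omega_{L/K}$. By Fact~\ref{sep}(ii) they are algebraically independent over $K$. Let $Y_0=Y\cap Q$, a finite set. Choose a finite $Z_0\subseteq Y\setminus Y_0$ that minimizes the transcendence degree of $Y_0(b)$ over $K(Z_0(b))$. By additivity of transcendence degree, any finite $Z$ with $Y_0\cup Z_0\subseteq Z\subseteq Y$ is as required.
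\end{proof}

\subsection{Prime differential ideals over an ultraproduct}

Let $K=\prod_iK_i/\UU$ be an ultraproduct of differential fields, whose characteristics may vary. ``Almost all'' refers to $\UU$. For a polynomial $f$ over $K$, choosing representatives of its coefficients gives polynomials $f_i$ over $K_i$. We use the same notation for finite sets of polynomials. If $Z$ is a finite set of indeterminates and $\fa\subseteq K[Z]$ is an ideal with finite generating set $\Phi$, we let $\fa_i\subseteq K_i[Z]$ be generated by $\Phi_i$. Different choices agree for almost all $i$.

\begin{fact}\label{bounds}
With this notation:
\begin{enumerate}
\item[(i)] $f\in\fa$ if and only if $f_i\in\fa_i$ for almost all $i$.
\item[(ii)] If $Z'\subseteq Z$, then $(\fa\cap K[Z'])_i=\fa_i\cap K_i[Z']$ for almost all $i$.
\item[(iii)] If $\fa$ is prime and separable, then so is $\fa_i$ for almost all $i$.
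\end{enumerate}
\end{fact}

Part (i) and the preservation of primality are in \cite[\S\S1--2]{VS}. For (ii), take a Gr\"obner basis for an elimination order; Buchberger's criterion consists of finitely many identities, which hold for almost all $i$. For separability, choose $Z'\subseteq Z$ giving a separating transcendence basis modulo $\fa$. By (i) and (ii) it gives one modulo almost every $\fa_i$.

\begin{definition}\label{defapp}
A family of prime differential ideals $\P_i\subseteq K_i\{x\}$, given for almost all $i$, \emph{approximates} a prime differential ideal $\P\subseteq K\{x\}$ if
\begin{enumerate}
\item[(a)] for each $f\in K\{x\}$, we have $f\in\P$ if and only if $f_i\in\P_i$ for almost all $i$;
\item[(b)] there are a finite $\Sigma\subseteq\P$ and $h\in K\{x\}\setminus\P$ such that $\P_i=[\Sigma_i]:h_i^\infty$ for almost all $i$.
\end{enumerate}
\end{definition}

Two approximations $(\P_i)$ and $(\P_i')$ of the same ideal agree for almost all $i$. Indeed, (a) gives $\Sigma_i\subseteq\P_i'$ and $h_i\notin\P_i'$, so $\P_i\subseteq\P_i'$, and the situation is symmetric. Note also that $\Sigma$ may be replaced by any larger finite subset of $\P$.

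\begin{proposition}\label{approx}
Every separable prime differential ideal $\P\subseteq K\{x\}$ has an approximation $(\P_i)$ by separable ideals. For each subtuple $x'$ of $x$, the ideals $\P_i\cap K_i\{x'\}$ approximate $\P\cap K\{x'\}$.
\end{proposition}

\begin{proof}
By uniqueness we may treat one subtuple $x'$ at a time. Fix a ranking in which $\T x'$ is an initial segment, and apply Lemma~\ref{structure} to a generic zero of $\P$. Let $U$ be the finite set of elements of $\Pi$ that are not proper derivatives of elements of $\Pi$. For $u\in U$ choose
$$g_u=h_uu-q_u\in\P,\qquad h_u,q_u\in K[v\in Y:v<u],\qquad h_u\notin\P.$$
Take $Z$ large enough that all $h_u$ and $q_u$ lie in $K[Z]$. Let $\fa=\P\cap K[Z]$, with finite generating set $\Phi$. By the lemma, $\P\cap K[Y]=\fa K[Y]$.

Observe that $\t g_u-h_u\t u$ involves only indeterminates below $\t u$. For each $w\in\Pi$ fix an expression $w=\t u$ with $u\in U$, and put $g_w=\t g_u$ and $g_{w,i}=\t(g_{u,i})$. Given $f\in K\{x\}$, repeated elimination of the highest indeterminate from $\Pi$ yields
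\begin{equation}\label{div}
h_ff\equiv f^*\pmod{(g_w:w\in\Pi)},
\end{equation}
where $f^*\in K[Y]$ and $h_f$ is a product of $h_u$'s. If $f$ involves only indeterminates from some initial segment, then so do $h_f$, $f^*$ and the $g_w$ that are used. The same division is available over each $K_i$.

For almost all $i$, the ideal $\fa_i$ is prime and separable and contains no $h_{u,i}$. Let $L_i$ be the fraction field of $K_i[Y]/\fa_iK_i[Y]$. Extend the natural map $K_i[Y]\to L_i$ to $K_i\{x\}$, choosing the images of the $w\in\Pi$ recursively so that $g_{w,i}\mapsto0$. Its kernel $\P_i$ is a separable prime ideal, and $\P_i\cap K_i[Y]=\fa_iK_i[Y]$. Condition (a) follows from \eqref{div} and Fact~\ref{bounds}(i).

Suppose for the moment that almost every $\P_i$ is a differential ideal. Division over $K_i$ then gives (b), with $\Sigma=\Phi\cup\{g_u:u\in U\}$ and $h=\prod_{u\in U}h_u$. Together with Fact~\ref{bounds}(ii), it also gives (b) for $\P_i\cap K_i\{x'\}$: use generators of $\fa\cap K[Z\cap\T x']$ and only those $u$ in $U\cap\T x'$.

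It remains to prove that $\P_i$ is differential, for which we adapt Rosenfeld's argument. By (a), for almost all $i$ the ideal $\P_i$ contains the following finitely many polynomials:
\begin{itemize}
\item $\d\varphi_i$, for $\d\in\D$ and $\varphi\in\Phi$;
\item $\t g_{u,i}$, whenever $\t u$ is the least common derivative of $u\in U$ and another element of $U$.
\end{itemize}
Fix such an $i$, and drop it from the notation for polynomials. We prove the following by induction on $w\in\T x$.
\begin{quote}
If $\t v=w$, and $f\in\P_i$ involves only indeterminates $\leq v$, then $\t f\in\P_i$.
\end{quote}

The case $\t=1$ is trivial, and the induction hypothesis reduces the others to $\t=\d\in\D$. By division, $h_ff$ lies in the ideal generated by $\Phi$ and the $g_{v'}$ with $v'\in\Pi$, $v'\leq v$. We have $\d\Phi\subseteq\P_i$, and by induction $\d g_{v'}\in\P_i$ for $v'<v$. As $h_f\notin\P_i$, it suffices to show that $\d g_v\in\P_i$ when $v\in\Pi$.

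Write $\d g_v=\t_0g_{u_0}$ and $g_w=\t_1g_{u_1}$, where $u_j\in U$ and $\t_ju_j=w$. If $u_0=u_1$, then $\d g_v=g_w\in\P_i$. Otherwise let $w_0=\rho_0u_0=\rho_1u_1$ be the least common derivative of $u_0$ and $u_1$. Write $w=\psi w_0$, so that $\t_j=\psi\rho_j$. The polynomial
$$s=h_{u_1}\,\rho_0g_{u_0}-h_{u_0}\,\rho_1g_{u_1}$$
lies in $\P_i$ and involves only indeterminates below $w_0$. By induction $\psi s\in\P_i$. Again by induction, $\psi'\rho_jg_{u_j}\in\P_i$ for each proper divisor $\psi'$ of $\psi$. The Leibniz rule now gives $h_{u_1}\d g_v-h_{u_0}g_w\in\P_i$. Hence $\d g_v\in\P_i$.
\end{proof}

For a $K[\D]$-submodule $N$ of $K\T x$ with finite generating set $\Gamma$, let $N_i$ be the $K_i[\D]$-module generated by $\Gamma_i$. For almost all $i$, this is independent of $\Gamma$ and respects any given inclusion or finite sum.

\begin{corollary}\label{linear}
Let $N$ be a submodule of $K\T x$.
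\begin{enumerate}
\item[(i)] A form $\omega$ lies in $N$ if and only if $\omega_i\in N_i$ for almost all $i$.
\item[(ii)] If $x'$ is a subtuple of $x$, then $(N\cap K\T x')_i=N_i\cap K_i\T x'$ for almost all $i$.
\end{enumerate}
\end{corollary}

\begin{proof}
The quotient of $K\{x\}$ by the ideal $(N)$ is the symmetric algebra of $K\T x/N$. So $(N)$ is a separable prime differential ideal, its linear part is $N$, and $(N)\cap K\{x'\}$ is generated by $N\cap K\T x'$. The same holds over $K_i$.

Let $(\P_i)$ approximate $(N)$, with $\Sigma$ and $h$ as in (b). For almost all $i$ we have $\Sigma_i\subseteq(N_i)\subseteq\P_i$ and $h_i\notin\P_i$, and therefore $\P_i=(N_i)$. This gives (i). For (ii), apply the same observation to $N\cap K\T x'$, and use Proposition~\ref{approx} and uniqueness.
\end{proof}

\section{The model companion}

Let $\mathcal L_{m,\s}$ be the language of rings with symbols for $\D$ and $\s$. Let $DF_{m,\s}$ be the theory of differential-difference fields, and $DF_{p,m,\s}$ its extension specifying the characteristic. We first characterize the existentially closed models, and then show that the characterization is preserved by ultraproducts.

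Let $(K,\D,\s)$ be a differential-difference field, and let $x_0,x_1,\dots$ be tuples of differential indeterminates of the same finite length. A \emph{kernel of length $n\geq1$} over $K$ is a sequence $(a_0,\dots,a_n)$ of tuples of that length, in a differential field extension of $K$, such that
\begin{itemize}
\item $K\l a_0,\dots,a_n\r$ is separable over $K$, and
\item $\s$ extends to a differential isomorphism $K\l a_0,\dots,a_{n-1}\r\to K\l a_1,\dots,a_n\r$ with $a_k\mapsto a_{k+1}$.
\end{itemize}
A \emph{realization} of the kernel is a differential-difference extension of $K$ that contains $K\l a_0,\dots,a_n\r$ as a differential subfield and satisfies $\s^ka_0=a_k$ for $k\leq n$.

\begin{remark}
In characteristic zero every kernel has a realization, by quantifier elimination for $DCF_{0,m}$. The following example from \cite[\S2]{IL} shows that this fails in general. Let $K=\FF_3(t)$ with $\d t=1$ and $\s t=t+1$. Let $y,z$ be algebraically independent over $K$, with $\d y=t$ and $\d z=t+1$. Then $a_0=(y,z^3)$ and $a_1=(z,y^3)$ form a kernel. A realization would satisfy $\s z=y$, although $\s\d z\neq\d y$.
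\end{remark}

Given a kernel and a field $F$ containing $K\l a_0,\dots,a_n\r$, we write
$$E_{k,l}=F\T(x_k,\dots,x_l),\qquad J_{k,l}=J_{\T(x_k,\dots,x_l)}\subseteq E_{k,l}.$$
Thus $J_{k,l}$ is spanned by the linearizations of the differential equations satisfied by $(a_k,\dots,a_l)$. When $p>0$ it can be smaller than $J_{0,n}\cap E_{k,l}$.

\begin{definition}
Let $1\leq r\leq n$. A kernel of length $n$ is \emph{$r$-tight} if
\begin{enumerate}
\item[(T1)] $J_{0,n}=J_{0,r}+J_{1,r+1}+\cdots+J_{n-r,n}$,
\item[(T2)] $J_{0,n}\cap E_{0,r-1}\subseteq J_{0,n-1}$,
\item[(T3)] $J_{0,n}\cap E_{n-r+1,n}\subseteq J_{1,n}$.
\end{enumerate}
It is \emph{tight} if it is $r$-tight for some $r$.
\end{definition}

By Remark~\ref{scalars} this does not depend on $F$. Condition (T1) says that the linearized relations are generated in windows of width $r$. Condition (T2) says that the last entry imposes no new linearized relation on the first $r$ entries. Its mirror image (T3) is included for use in the Appendix.

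\begin{lemma}\label{eventual}
Let $M/K$ be a separable extension of differential-difference fields and $a$ a finite tuple from $M$. There are $1\leq r\leq n_0$ such that $(a,\s a,\dots,\s^na)$ is an $r$-tight kernel for all $n\geq n_0$.
\end{lemma}

\begin{proof}
Take $F=M$, and define $E_{k,l}$ and $J_{k,l}$ for all integers $k\leq l$ using the sequence $(\s^ka)_{k\in\ZZ}$. The shift, which applies $\s$ to coefficients and sends $\t x_k$ to $\t x_{k+1}$, maps $J_{k,l}$ onto $J_{k+1,l+1}$.

Let $R=M[\D]$. As $\s$ commutes with $\D$, it acts on $R$ through the coefficients. Form the Ore extension $S=R[t][s;\s]$, in which $t$ is central and $s\rho=\s(\rho)s$ for $\rho\in R$. This ring is left Noetherian \cite[1.2.9]{MR}, and is graded by total degree in $s,t$. Consider the free $S$-module with one generator $e_j$ for each entry of $a$. Identify its part of degree $n$ with $E_{0,n}$, letting $\rho\,t^{n-k}s^ke_j$ correspond to $\rho$ applied to the $j$-th entry of $x_k$.

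Multiplication by $t$ is then the inclusion $E_{0,n}\subseteq E_{0,n+1}$, and multiplication by $s$ is the shift. So $\bigoplus_nJ_{0,n}$ is a graded submodule. It is generated in degrees at most $r$, for some $r\geq1$. For $n\geq r$ we obtain
$$J_{0,n}=\sum_{k=0}^{n-r}R\,t^{n-r-k}s^kJ_{0,r}=\sum_{k=0}^{n-r}J_{k,k+r},$$
which is (T1).

With $r$ now fixed, the modules $J_{0,n}\cap E_{0,r-1}$ form an ascending chain in the Noetherian $R$-module $E_{0,r-1}$. This gives (T2) for large $n$. The chain $J_{-n,0}\cap E_{1-r,0}$ also stabilizes, and shifting gives (T3).
\end{proof}

\begin{proposition}\label{realize}
Every $r$-tight kernel $(a_0,\dots,a_n)$ has a realization that is separable over $K$ and in which $(a_0,\s a_0,\dots,\s^{n'}a_0)$ is $r$-tight for all $n'\geq n$.
\end{proposition}

\begin{proof}
We first extend the kernel by one step. Put $L_1=K\l a_0,\dots,a_n\r$ and $L_0=K\l a_1,\dots,a_n\r$. By transport of structure, the isomorphism $K\l a_0,\dots,a_{n-1}\r\to L_0$ extends to an isomorphism from $L_1$ onto a differential field $L_2\supseteq L_0$. Let $a_{n+1}$ be the image of $a_n$. Then $L_2=K\l a_1,\dots,a_{n+1}\r$, and it is separable over $K$ because $\s(K)=K$.

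Embed $L_1$ and $L_2$, as pure fields, in a compositum $F$ in which they are algebraically disjoint over $L_0$. Although $F$ has no derivations yet, the family $(\t a_k)$ defines spaces $J_{k,l}$ over $F$ for $0\leq k\leq l\leq n+1$. The isomorphism $L_1\to L_2$ and Remark~\ref{scalars} show that (T1)--(T3) also hold with all indices raised by one. In particular,
\begin{equation}\label{shifted}
J_{1,n+1}\cap E_{0,r}=J_{1,n+1}\cap E_{1,r}\subseteq J_{1,n}.
\end{equation}

Let $\omega\in J_{0,n}\cap J_{1,n+1}$. By (T1), $\omega=\eta+\zeta$ with $\eta\in J_{0,r}$ and $\zeta\in J_{1,n}$. Then $\eta\in J_{1,n+1}\cap E_{0,r}$, so $\omega\in J_{1,n}$ by \eqref{shifted}. Thus
$$J_{0,n}\cap J_{1,n+1}=J_{1,n},$$
and Lemma~\ref{amal} applies. The derivations of $L_1$ and $L_2$ have common extensions to $F$. These commute, since their commutators vanish on $L_1\cup L_2$. Moreover $F/K$ is separable, so $(a_0,\dots,a_{n+1})$ is a kernel.

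The lemma also gives $J_{0,n+1}=J_{0,n}+J_{1,n+1}$. This yields (T1) for the new kernel, and hence
$$J_{0,n+1}=J_{0,r}+J_{1,n+1}=J_{n+1-r,n+1}+J_{0,n}.$$
For (T2), let $\omega\in J_{0,n+1}\cap E_{0,r-1}$, and write $\omega=\eta+\zeta$ with $\eta\in J_{0,r}$ and $\zeta\in J_{1,n+1}$. Then $\zeta\in E_{0,r}$, so $\zeta\in J_{1,n}$ by \eqref{shifted}, and $\omega\in J_{0,n}$. For (T3), let $\omega\in J_{0,n+1}\cap E_{n-r+2,n+1}$, and write $\omega=\eta+\zeta$ with $\eta\in J_{n+1-r,n+1}$ and $\zeta\in J_{0,n}$. Then $\zeta\in J_{0,n}\cap E_{n-r+1,n}\subseteq J_{1,n}$, and $\omega\in J_{1,n+1}$. So the new kernel is $r$-tight.

Iterating, we obtain a differential field $M^+=K\l a_0,a_1,\dots\r$, separable over $K$, with a differential endomorphism that extends $\s$ and sends $a_k$ to $a_{k+1}$. The direct limit of $M^+\to M^+\to\cdots$ along this endomorphism is a realization. It is the union of the fields $\s^{-k}(M^+)$, each of which is separable over $\s^{-k}(K)=K$.
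\end{proof}

\begin{theorem}\label{main}
A differential-difference field $(K,\D,\s)$, of any characteristic, is existentially closed exactly when it has the following two properties.
\begin{enumerate}
\item $K$ is differentially perfect.
\item For every tight kernel $(a_0,\dots,a_n)$ over $K$ and every finite subset $\Sigma$ of $\I(a_0,\dots,a_n/K)_\D$, there is a tuple $c$ from $K$ such that $(c,\s c,\dots,\s^nc)$ is a zero of $\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
An existentially closed model satisfies (1) by Lemma~\ref{hull} and (2) by Proposition~\ref{realize}.

Conversely, assume (1) and (2). Inequations can be replaced by equations in additional variables. So it suffices to solve in $K$ any finite system $\Sigma(x,\s x,\dots,\s^nx)=0$ of differential polynomial equations that has a solution $a$ in an extension $M$. By (1), $M/K$ is separable. By Lemma~\ref{eventual} we may increase $n$ so that $(a,\dots,\s^na)$ is tight. Now apply (2).
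\end{proof}

\begin{lemma}\label{descent}
Let $K=\prod_iK_i/\UU$ be an ultraproduct of differential-difference fields, and let $b=(a_0,\dots,a_n)$ be a kernel over $K$. Let $(\P_i)$ approximate $\P=\I(b/K)_\D$, and let $b_i$ be a generic zero of $\P_i$. Then $b_i$ is a kernel over $K_i$ for almost all $i$. If an initial segment of $b$ is $r$-tight, then so is the corresponding segment of almost every $b_i$.
\end{lemma}

\begin{proof}
We use Proposition~\ref{approx} throughout. Almost every $\P_i$ is separable. The second condition on a kernel says that the shift maps $\P\cap K\{x_0,\dots,x_{n-1}\}$ onto $\P\cap K\{x_1,\dots,x_n\}$. The shifts of the ideals $\P_i\cap K_i\{x_0,\dots,x_{n-1}\}$ therefore approximate $\P\cap K\{x_1,\dots,x_n\}$. So do the ideals $\P_i\cap K_i\{x_1,\dots,x_n\}$. By uniqueness, almost every $b_i$ is a kernel.

Put $F_i=K_i\l b_i\r$ and $F=\prod_iF_i/\UU$. By Definition~\ref{defapp}(a) we may identify $b$ with the class of $(b_i)$ in $F$. Compute $J_{k,l}$ for $b$ over $F$, and let $J_{k,l}(b_i)$ be the corresponding module for $b_i$ over $F_i$.

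Fix $k\leq l$. Take $\Sigma$ and $h$ as in Definition~\ref{defapp}(b) for the ideal $\P\cap K\{x_k,\dots,x_l\}$, and enlarge $\Sigma$ so that $d\Sigma$ generates the $F[\D]$-module $J_{k,l}$. For almost all $i$, each $f\in\P_i\cap K_i\{x_k,\dots,x_l\}$ satisfies $h_i^Nf\in[\Sigma_i]$ for some $N$. Linearizing at $b_i$ shows that $df$ lies in the $F_i[\D]$-module generated by $d\Sigma_i$. Hence
\begin{equation}\label{comp}
J_{k,l}(b_i)=(J_{k,l})_i\quad\text{for almost all } i.
\end{equation}
By Corollary~\ref{linear}(ii), applied over $F$, each of (T1)--(T3) now passes to almost every $b_i$.
\end{proof}

\begin{corollary}\label{mc}
For every $m$, the theory $DF_{m,\s}$ has a model companion. In particular, so does $DF_{p,m,\s}$, for $p$ zero or prime.
\end{corollary}

\begin{proof}
For any inductive theory, an elementary substructure of an existentially closed model is existentially closed. A class closed under isomorphism, elementary substructures and ultraproducts is elementary (see \cite[Chap. 4]{CK}). So it suffices to show that an ultraproduct $K$ of existentially closed models $K_i$ satisfies the conditions of Theorem~\ref{main}.

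Condition (1) follows from {\L}o\'s's theorem. Given a tight kernel $b$ and a set $\Sigma$ as in (2), Lemma~\ref{descent} provides, for almost all $i$, a tight kernel $b_i$ over $K_i$ that is a zero of $\Sigma_i$. Hence $\Sigma_i$ has a zero $(c_i,\dots,\s^nc_i)$ in $K_i$. The class of $(c_i)$ is as required.
\end{proof}

We write $DCF_mA$ and $DCF_{p,m}A$ for these model companions. Since one theory covers all characteristics, compactness shows that each consequence of $DCF_{0,m}A$ holds in $DCF_{p,m}A$ for all but finitely many $p$.

The commutation rules can be relaxed by a change of basis, an idea used by Singer \cite{Si} for derivations alone. Let $\fg$ be a finite dimensional Lie algebra over a field $k$, and let $\alpha$ be an automorphism of $\fg$. A \emph{$(\fg,\alpha)$-field} is a field $K\supseteq k$ with a Lie algebra homomorphism $\fg\to\operatorname{Der}_k(K)$ and a $k$-automorphism $\s$ such that $\s\xi\s^{-1}=\alpha(\xi)$ on $K$ for all $\xi\in\fg$. This includes the rule $\d\s=q\s\d$ with $q\in k^\times$. For $\alpha=\operatorname{id}$, the next result is a case of the problem raised in \cite{DL}.

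\begin{corollary}
In every characteristic, the theory of $(\fg,\alpha)$-fields has a model companion.
\end{corollary}

\begin{proof}
Let $\xi_1,\dots,\xi_m$ be a basis of $\fg$. Call $t=(t_1,\dots,t_m)$ a \emph{frame} if $\s t=t$ and $\det(\xi_jt_l)\neq0$. Let $V$ be the free module on $m$ generators over the enveloping algebra of $\fg$, with $\alpha$ acting on coefficients. For a $(\fg,\alpha)$-field $K$, the fraction field of $K\otimes_k\operatorname{Sym}(V)$ is a $(\fg,\alpha)$-field. The generators of $V$ form a frame in it, by the Poincar\'e--Birkhoff--Witt theorem. So every existentially closed model contains a frame.

Given a frame $t$ in $K$, let $\D_t$ consist of the $K$-linear combinations $\d_j$ of $\xi_1,\dots,\xi_m$ for which $(\d_jt_l)$ is the identity matrix. On any extension of $K$, the $K$-span of the $\xi_j$ is closed under brackets and under conjugation by $\s$, and its elements are determined by their values on $t$. Hence the $\d_j$ commute there with each other and with $\s$. Conversely, the same reasoning shows that the formula $\xi=\sum_l\xi(t_l)\d_l$ makes any differential-difference extension of $(K,\D_t,\s)$ a $(\fg,\alpha)$-field. Therefore $K$ is existentially closed if and only if it contains a frame and $(K,\D_t,\s)\models DCF_mA$ for every frame $t$. This is a first order scheme.
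\end{proof}

\section{Basic model theory of $DCF_{p,m}A$}

In this section $p>0$ and $m\geq1$; for $p=0$ see \cite[\S3]{LS}. We use two standard facts. First, derivations extend uniquely to the separable closure, so any extension of a differential isomorphism to separable closures is differential. Second, separable extensions of a separably closed field are regular, so their tensor products are domains.

\begin{proposition}\label{basic}
Let $K$ and $K'$ be models of $DCF_{p,m}A$.
\begin{enumerate}
\item[(i)] $(K,\D)\models DCF_{p,m}$. Thus $DCF_{p,m}A$ is also the model companion of the theory of models of $DCF_{p,m}$ with an automorphism.
\item[(ii)] If $K$ and $K'$ share a differential-difference subfield $F$ that is differentially perfect and separably closed, then $K\equiv_FK'$. In particular, the theory of $K$ is determined by the restriction of $\s$ to $\FF_p^{alg}$.
\end{enumerate}
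\end{proposition}

\begin{proof}
(i) The field $K$ is differentially perfect. It is separably closed, since $\D$ and $\s$ extend to its separable closure. Let $L$ be a differential field extension of $K$, and let $L^{\s^k}$ be its transform by $\s^k$. The tensor product over $K$ of the $L^{\s^k}$, for $k\in\ZZ$, is a differential domain, and $\s$ extends to it by shifting the factors. So $K$ is existentially closed in its fraction field, and $(K,\D)$ is existentially closed in $L$.

(ii) Embed the fraction field of $K\otimes_FK'$ in a model, and use model completeness.
\end{proof}

We make no claim of novelty for the next lemma (for $m=1$ see \cite{Wo}), but include the short proof.

\begin{lemma}\label{stable}
The theory $DCF_{p,m}$ is complete and stable.
\end{lemma}

\begin{proof}
A model $\U$ is differentially perfect and separably closed. A differential subfield $F$ is differentially perfect exactly when $\U/F$ is separable, and this property passes to $F^{sep}$. The argument for Proposition~\ref{basic}(ii) therefore shows that isomorphisms between differentially perfect subfields of models are elementary. Taking $F=\FF_p$ gives completeness.

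Let $K\preceq\U$ and $a\in\U$. Choose a countable elementary substructure $(A,k)$ of the pair $(\U,K)$ with $a\in A$. By elementarity, $A$ and $K$ are linearly disjoint over $k$, and a $p$-basis of $A$ over $k$ remains $p$-independent over $K$ in $\U$. Together with a $p$-basis of $K$, it forms a $p$-basis of $KA$ that is $p$-independent in $\U$. So $KA$ is differentially perfect. Hence $tp(a/K)$ is determined by $k$ and the isomorphism type of $(A,a)$ over $k$. This leaves at most $|K|^{\aleph_0}$ types.
\end{proof}

Chatzidakis and Pillay \cite[\S3]{CP} prove the following for a complete, model complete, stable theory $T$ such that $TA$ exists. The completions of $TA$ are simple. The algebraic closure of a set $A$ is the $T$-algebraic closure of $\bigcup_{k\in\ZZ}\s^kA$. Finally, $A$ and $B$ are independent over $C$ exactly when $\operatorname{acl}(AC)$ and $\operatorname{acl}(BC)$ are $T$-independent over $\operatorname{acl}(C)$.

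\begin{corollary}
These conclusions hold for $T=DCF_{p,m}$. In particular, every completion of $DCF_{p,m}A$ is simple. No completion is supersimple.
\end{corollary}

\begin{proof}
Proposition~\ref{basic}(i) and Lemma~\ref{stable} verify the hypotheses. In a model $K$ the derivation $\d_1$ is nonzero, so $K\neq K^p$. Thus $K\supset K^p\supset K^{p^2}\supset\cdots$ is a chain of definable additive groups, each of infinite index in the previous one. This is impossible in a supersimple theory.
\end{proof}

\section{Several automorphisms}

We now show that Corollary~\ref{mc} cannot be extended to two automorphisms. If $t$ is not a $p$-th power, the map $(z,y)\mapsto tz^p+y^p$ is injective. When $\s t=t$, a solution of $x=tz^p+\s(x)^p$ therefore encodes the whole sequence $z,\s z,\s^2z,\dots$, and one equation can say that a second automorphism fixes every term.

\begin{theorem}\label{none}
Let $p>0$ and $m\geq1$. Let $G$ be a group with elements $\s,\tau$ such that the subgroup $N$ generated by $\{\s^{-k}\tau\s^k:k\in\ZZ\}$ is not finitely generated. Then the theory of fields of characteristic $p$ with $m$ commuting derivations and an action of $G$ by differential automorphisms has no model companion.
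\end{theorem}

\begin{proof}
The group $N$ is normal in $\l\s,\tau\r$, and the quotient is generated by $\s$. The quotient is infinite, since otherwise $N$ would be finitely generated. So $\s^k\notin N$ for $k\neq0$.

Let $\chi(t)$ be the formula $\s t=t\wedge\tau t=t\wedge\d_1t\neq0$. For $\rho\in\{\s,\s^{-1}\}$ put
$$\phi_\rho(t,z):=\ \exists x\,\big(x=tz^p+\rho(x)^p\ \wedge\ \tau x=x\big).$$
We claim that, in an existentially closed model $K$ with $K\models\chi(t)$,
\begin{equation}\label{equiv}
\phi_\s(t,z)\wedge\phi_{\s^{-1}}(t,z)\quad\Longleftrightarrow\quad z\text{ is fixed by }N.
\end{equation}

Suppose $x$ witnesses $\phi_\rho(t,z)$, and put $x_k=\rho^kx$ and $z_k=\rho^kz$. Then $x_k=tz_k^p+x_{k+1}^p$. If $\tau x_k=x_k$, then
$$t(\tau z_k-z_k)^p+(\tau x_{k+1}-x_{k+1})^p=0.$$
Since $t\notin K^p$, both differences vanish. By induction $\tau$ fixes $\rho^kz$ for all $k\geq0$. Using both values of $\rho$, we see that $N$ fixes $z$.

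Conversely, suppose $N$ fixes $z$, and hence $c=tz^p$. Take indeterminates $x_{gN}$ indexed by $G/N$, and let $A$ be the quotient of $K[(x_{gN})]$ by the relations
$$x_{gN}=g(c)+x_{g\rho N}^p.$$
These depend only on the coset $gN$, because $\rho$ normalizes $N$. Every orbit of the permutation $gN\mapsto g\rho N$ is infinite. Along one orbit the relations define the union of the chain of polynomial rings $K[x_{g\rho^kN}]$, $k\in\ZZ$. So $A$ is a directed union of polynomial rings over $K$, and is a domain.

Define $\d x_{gN}=\d(g(c))$ for $\d\in\D$, and $g'x_{gN}=x_{g'gN}$ for $g'\in G$. The derivations kill the defining relations and $G$ permutes them. On the generators, the derivations commute with each other and with $G$. Thus the fraction field of $A$ is a model extending $K$, in which $x_N$ witnesses $\phi_\rho(t,z)$. As $K$ is existentially closed, \eqref{equiv} follows.

Suppose a model companion exists. Its models are the existentially closed ones. By \eqref{equiv} and compactness, there is a finitely generated $N_0\leq N$ such that, in any of these models containing a realization of $\chi$, every element fixed by $N_0$ is fixed by $N$.

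Consider the rational function field $\FF_p(t,(z_{gN_0})_{gN_0\in G/N_0})$. Let $G$ fix $t$ and permute the other indeterminates. Let $\d_1=\partial/\partial t$, and let the remaining derivations be zero. Here $\chi(t)$ holds, and the stabilizer of $z_{N_0}$ is exactly $N_0$, a proper subgroup of $N$. Embedding this field in a model of the companion gives a contradiction.
\end{proof}

The hypothesis holds for every group containing a nonabelian free group, a lamplighter group, or a Baumslag--Solitar group $BS(1,k)$ with $k\geq2$.

\begin{corollary}\label{class}
Consider fields of characteristic $p$ with $m$ commuting derivations and $n$ automorphisms, which commute with the derivations but need not commute with each other. Their theory has a model companion if and only if $p=0$, $m=0$, or $n\leq1$.
\end{corollary}

\begin{proof}
Existence is in \cite{LM} for $p=0$, in \cite{KP} for $m=0$, and in \cite{Pi} for $n=0$. For $n=1$ it is Corollary~\ref{mc}. In the remaining cases, apply Theorem~\ref{none} to the free group of rank $n$.
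\end{proof}

\section*{Appendix: On separable extensions}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

Fix $p>0$ and $\epsilon\in\{0,1,\dots,\infty\}$. Add to $\mathcal L_{m,\s}$ a predicate $\operatorname{Ind}_k$ for each $k\geq1$. Let $DF^\epsilon_{p,m,\s}$ be the theory of differential-difference fields $K$ of characteristic $p$ with $\epsilon(K)=\epsilon$, in which $\operatorname{Ind}_k$ expresses linear independence of $k$ elements over $K^p$. Embeddings between models are exactly the separable extensions, and the theory is inductive.

\begin{theorem}\label{separable}
For all $m$ and $\epsilon$, the theory $DF^\epsilon_{p,m,\s}$ has a model companion. The underlying differential field of any model of the companion is existentially closed in each of its separable differential field extensions.
\end{theorem}

For $m=0$ this recovers the existence theorem of \cite{Ch}. For $m=1$, the last assertion says that the reducts are models of the theory $SDCF_{p,\epsilon}$ of \cite{IL2}. The differential $\lambda$-functions defined there are preserved by separable extensions, and with them $SDCF_{p,\epsilon}$ eliminates quantifiers. So both languages give the same embeddings between its models, and the theorem shows that the theory $SDCF_{\epsilon,\ell}A$ asked for in \cite{IL} exists.

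\begin{proof}
Every separable differential-difference extension of a model $K$ lies in a model separable over $K$. This is Lemma~\ref{hull} when $\epsilon$ is finite, and when $\epsilon=\infty$ the extension is itself a model. Hence an existentially closed model is existentially closed, for the language $\mathcal L_{m,\s}$, in all its separable extensions. The last assertion now follows as in Proposition~\ref{basic}(i).

As in Corollary~\ref{mc}, it remains to show that an ultraproduct $K=\prod_iK_i/\UU$ of existentially closed models is existentially closed. Let $M$ be a model extending $K$, and let a tuple $a$ from $M$ satisfy a quantifier free formula over $K$. After lengthening $a$, we may assume that the formula is a conjunction of equations and of instances of $\operatorname{Ind}_k$ and $\neg\operatorname{Ind}_k$ whose arguments are variables.

We choose a finite tuple $\mu$, linearly independent over $M^p$, such that the entries of $a$ have the form $\sum_l\lambda_{jl}^p\mu_l$.
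\begin{itemize}
\item If $\epsilon$ is finite, let $e$ be a $p$-basis of $K^\D$ over $K^p$. It is also one of $M^\D$ over $M^p$. Let $y$ be a basis of the $M^\D$-span of $a$, and let $\mu$ list the products $e^Iy_l$.
\item If $\epsilon=\infty$, take a finite part $z$ of a $p$-basis of $K$ and a finite part $w$ of a $p$-basis of $M$ over $K$, such that $a$ lies in $M^p(z,w)$. Let $\mu$ list the $p$-monomials in $(z,w)$.
\end{itemize}
As long as $\mu$ is independent over the $p$-th powers, the values of $\operatorname{Ind}_k$ on entries of $a$ are determined by which minors of $(\lambda_{jl})$ vanish. Absorb the auxiliary elements into $a$. It is then enough to take a finite system $\Sigma$ of equations over $K$ satisfied by $a$, and solve it in $K$ in such a way that $\mu$ stays independent.

Take $r,n_0$ from Lemma~\ref{eventual}, and take $n\geq2n_0$ large enough for $\Sigma$. Apply Lemma~\ref{descent} to $b=(a,\dots,\s^na)$, and then Proposition~\ref{realize} to $b_i$. For almost all $i$ we obtain a separable extension $M_i$ of $K_i$, generated as a differential-difference field by a solution $c_i$ of $\Sigma_i$. Moreover $b_i=(c_i,\dots,\s^nc_i)$, and $(c_i,\dots,\s^{n'}c_i)$ is $r$-tight for every $n'\geq n_0$.

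Suppose $\epsilon$ is finite. By Fact~\ref{wr}, we may assume that $a$ and $\Sigma$ were chosen so that $\Sigma$ forces some determinant $\det(\t_jy_l)$ to be invertible. By the first paragraph, almost every $\Sigma_i$ has a solution in $K_i$, so $\Sigma$ has one in $K$. In this solution $y$ is independent over $K^\D$, and hence $\mu$ is independent over $K^p$.

Suppose $\epsilon=\infty$. Then $M_i$ is a model, and $z_i$ is $p$-independent in it, for almost all $i$. It suffices to show that the subtuple $w_i$ of $c_i$ is $p$-independent over $K_i$ in $M_i$ for almost all $i$. Indeed, the existential closedness of $K_i$ and {\L}o\'s's theorem then finish the proof. Recall that this $p$-independence means linear independence of the differentials in $\Omega_{M_i/K_i}$.

Compute the spaces $J_{k,l}$ over $M_i$ for the sequence $(\s^kc_i)_{k\in\ZZ}$. A dependence among the differentials of $w_i$ is a nonzero form $\omega\in J_{-N,N}$, for some $N\geq n_0$, involving only the entries of $x_0$ that correspond to $w$. By (T1),
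$$\omega=\eta+\zeta,\qquad \eta\in J_{-N,r-1},\qquad\zeta\in J_{0,N}.$$
Comparing supports shows that $\eta$ and $\zeta$ lie in $E_{0,r-1}$. Repeated use of (T2) gives $\zeta\in J_{0,n_0}$, and repeated use of (T3) gives $\eta\in J_{-n_0,r-1}$. Thus $\omega\in J_{-n_0,n_0}$.

After shifting by $n_0$ and using Remark~\ref{scalars}, we find that $J_{0,n}(b_i)$ contains a nonzero form in the finitely many entries of $x_{n_0}$ that correspond to $w$. If this happened for almost all $i$, then by \eqref{comp} and Corollary~\ref{linear}(i) it would happen for $b$. The differentials of $\s^{n_0}w$ would then be dependent in $\Omega_{M/K}$. As $\s$ is an automorphism of $M$ preserving $K$, this contradicts the choice of $w$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK}
\"O. Beyarslan and P. Kowalski.
\newblock PAC fields and difference fields with generic automorphisms.
\newblock arXiv:2609.40251, 2026.

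\bibitem{Bu}
R. Bustamante.
\newblock Differentially closed fields of characteristic zero with a generic automorphism.
\newblock Revista de Matem\'atica: Teor\'ia y Aplicaciones 14(1), pp.81--100, 2007.

\bibitem{CK}
C. C. Chang and H. J. Keisler.
\newblock Model theory.
\newblock Third edition, North-Holland, 1990.

\bibitem{Ch}
Z. Chatzidakis.
\newblock Generic automorphisms of separably closed fields.
\newblock Illinois J. Math. 45, pp.693--733, 2001.

\bibitem{CH}
Z. Chatzidakis and E. Hrushovski.
\newblock Model theory of difference fields.
\newblock Trans. Amer. Math. Soc. 351, pp.2997--3071, 1999.

\bibitem{CP}
Z. Chatzidakis and A. Pillay.
\newblock Generic structures and simple theories.
\newblock Ann. Pure Appl. Logic 95, pp.71--92, 1998.

\bibitem{DL}
J. Dobrowolski and O. Le\'on S\'anchez.
\newblock Fields with Lie-commuting and iterative operators.
\newblock arXiv:2506.19489, 2025.

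\bibitem{HKM}
M. Harrison-Trainor, J. Klys and R. Moosa.
\newblock Nonstandard methods for bounds in differential polynomial rings.
\newblock J. Algebra 360, pp.71--86, 2012.

\bibitem{IL2}
K. Ino and O. Le\'on S\'anchez.
\newblock Separably differentially closed fields.
\newblock arXiv:2302.11319, 2023.

\bibitem{IL}
K. Ino and O. Le\'on S\'anchez.
\newblock The theory DCF$_p$A exists for $p>0$.
\newblock arXiv:2410.17892, 2024.

\bibitem{KP}
H. Kikyo and A. Pillay.
\newblock The definable multiplicity property and generic automorphisms.
\newblock Ann. Pure Appl. Logic 106, pp.263--273, 2000.

\bibitem{Ko}
E. Kolchin.
\newblock Differential algebra and algebraic groups.
\newblock Academic Press, 1973.

\bibitem{LS}
O. Le\'on S\'anchez.
\newblock On the model companion of partial differential fields with an automorphism.
\newblock Israel J. Math. 212, pp.419--442, 2016. arXiv:1309.3539.

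\bibitem{LM}
O. Le\'on S\'anchez and R. Moosa.
\newblock The model companion of differential fields with free operators.
\newblock J. Symbolic Logic 81, pp.493--509, 2016.

\bibitem{Ma}
H. Matsumura.
\newblock Commutative ring theory.
\newblock Cambridge University Press, 1986.

\bibitem{MR}
J. C. McConnell and J. C. Robson.
\newblock Noncommutative Noetherian rings.
\newblock Graduate Studies in Mathematics 30, Amer. Math. Soc., 2001.

\bibitem{Mc}
T. McGrail.
\newblock The model theory of differential fields with finitely many commuting derivations.
\newblock J. Symbolic Logic 65, pp.885--913, 2000.

\bibitem{Pi}
D. Pierce.
\newblock Fields with several commuting derivations.
\newblock J. Symbolic Logic 79, pp.1--19, 2014.

\bibitem{Ro}
A. Rosenfeld.
\newblock Specializations in differential algebra.
\newblock Trans. Amer. Math. Soc. 90, pp.394--407, 1959.

\bibitem{Si}
M. Singer.
\newblock Model theory of partial differential fields: from commuting to noncommuting derivations.
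\newblock Proc. Amer. Math. Soc. 135, pp.1929--1934, 2007.

\bibitem{Tr}
M. Tressl.
\newblock The uniform companion for large differential fields of characteristic 0.
\newblock Trans. Amer. Math. Soc. 357, pp.3933--3951, 2005.

\bibitem{VS}
L. van den Dries and K. Schmidt.
\newblock Bounds in the theory of polynomial rings over fields. A nonstandard approach.
\newblock Invent. Math. 76, pp.77--91, 1984.

\bibitem{Wo}
C. Wood.
\newblock The model theory of differential fields revisited.
\newblock Israel J. Math. 25, pp.331--352, 1976.

\bibitem{Ya}
M. Yanagawa.
\newblock Baumslag--Solitar subgroups obstruct model companions for fields with group actions.
\newblock arXiv:2609.01996, 2026.

\end{thebibliography}

\end{document}
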